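\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the pointwise asymptotics\\ for heat kernels of convolution type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The decay of a heat kernel away from the diagonal is often governed by a Legendre transform. For the Laplacian in $\R^d$ the kernel is $(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and $|r|^2/4$ is the Legendre transform of $|\gamma|^2$. By Aronson's theorem \cite{Aron}, bounds of the same form hold for uniformly elliptic operators in divergence form. In Davies' estimate on graphs \cite{Davies}, a hyperbolic cosine takes the place of $|\gamma|^2$.

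This note concerns the non-local operator $Af=a*f-f$, where $a$ is a bounded Borel function on $\R^d$ with
\begin{equation}\label{a}
a(x)\ge0,\qquad a(x)=a(-x),\qquad \int_{\R^d}a(x)\,dx=1 .
\end{equation}
The fundamental solution of $\partial_tu=Au$ is $e^{-t}\delta(x)+v(x,t)$, where
\begin{equation}\label{v}
v(x,t)=e^{-t}\sum_{k=1}^\infty\frac{t^k}{k!}\,a^{*k}(x).
\end{equation}
For kernels with light tails, Grigor'yan, Kondratiev, Piatnitski and Zhizhina \cite{GKPZ} studied $v$ as $t\to\infty$ in four regions:
\[
\text{(i) } |x|=O(t^{1/2}),\qquad \text{(ii) } t^{1/2}\ll|x|\ll t,\qquad
\text{(iii) } |x|\sim t,\qquad \text{(iv) } |x|\gg t .
\]
Their main result \cite[Theorems 3.4 and 3.8]{GKPZ} concerns the large deviations region (iii). It states that $v(x,t)=e^{-\Phi(r)t(1+o(1))}$ for $x=rt+o(t)$, and it describes the function $\Phi$. Their upper bound comes from estimates of $a^{*k}$ in several ranges of $k$, based on Cram\'er's theorem and on the geometry of its rate function. Their lower bound uses a local limit theorem, uniform over a family of tilted densities, and needs a steepness assumption when $a$ decays only exponentially.

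Several other works are close to this one. The Legendre transform of $\int(e^{\gamma\cdot y}-1)a(y)\,dy$, and its growth at infinity for radial kernels, appear in the study of non-local Dirichlet problems by Br\"andle and Chasseigne \cite{BC}. The same transform enters the large deviation theory of the associated jump processes; see \cite{PPZ} and the references there. Knopova and Schilling \cite{KS} obtained upper bounds and large deviation asymptotics for transition densities of L\'evy processes by shifting the contour in the Fourier integral. They assume that all exponential moments are finite and that the law has no singular part, which excludes the operator $A$. Fourier inversion at a saddle point is also the classical route to sharp asymptotics for sums and compound Poisson sums \cite{Dan,EJMT,Jen}. It requires a saddle point in the interior of the domain of the Laplace transform. Two-sided estimates for particular exponentially decaying kernels are given in \cite{BK}.

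We prove the asymptotics in region (iii) using only the weak law of large numbers and Stirling's formula. For the upper bound we multiply \eqref{v} by $e^{\gamma\cdot x}$ and bound one factor of each convolution by its supremum; the series then sums to an exponential. For the lower bound we keep a single term of \eqref{v}. Most of its jumps are tilted so as to end within $o(t)$ of $x$, and a small proportion is reserved to cover the remaining distance. These reserved jumps replace the local limit theorem. The whole argument is in Section \ref{s-large}. It uses no Fourier analysis and no large deviation theorem, and it makes the steepness assumption unnecessary.

The individual devices are classical. Exponential weights go back to Cram\'er and Chernoff, and were used for heat kernels by Davies. Tilting after truncation, with a compactness argument to remove the truncation, is taken from the proof of Cram\'er's theorem in \cite[Section 2.2]{DZ}. Chains of balls are a standard tool for lower bounds of heat kernels \cite{FS}. What is offered here is their combination into a short proof.

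For completeness we also recover the results of \cite{GKPZ} in the other three regions and for the Gaussian kernel. These parts are not used in the proof of the main theorem.

\section{Kernels with light tails}

\subsection{Main results}

Throughout, $a$ satisfies \eqref{a} and, for some $p\ge1$ and $b,C_1>0$,
\begin{equation}\label{lt}
a(x)\le C_1e^{-b|x|^p}\qquad\text{for all }x\in\R^d .
\end{equation}
Compactly supported kernels are included, with any $p>1$. The covariance matrix $\sigma$ of $a$ is positive definite, since $a$ is a density. Put
\begin{equation}\label{Phi}
\Lambda(\gamma)=\int e^{\gamma\cdot y}a(y)\,dy,\qquad
\Phi(r)=\sup_{\gamma\in\R^d}\big(\gamma\cdot r-\Lambda(\gamma)+1\big).
\end{equation}
We also write $L=\ln\Lambda$ and $I(y)=\sup_\gamma(\gamma\cdot y-L(\gamma))$. Let $\kappa_1=b$, and for $p>1$ let
\[
q=\frac p{p-1},\qquad B=\frac{p-1}{p}(bp)^{-1/(p-1)},\qquad
\kappa_p=B^{-1/q}=\frac p{p-1}\big(b(p-1)\big)^{1/p}.
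\]
The following two conditions from \cite{GKPZ} express that \eqref{lt} is not wasteful.

\smallskip
\noindent$({\bf A}_1)$ For $p=1$: \ $\Lambda(\gamma)=\infty$ whenever $|\gamma|>b$.

\noindent$({\bf A}_p)$ For $p>1$: \ $L(\gamma)=B|\gamma|^q(1+o(1))$ as $|\gamma|\to\infty$.

\begin{theorem}[Large deviations]\label{main}
Assume \eqref{a} and \eqref{lt}, and if $p=1$ assume $({\bf A}_1)$. Then for every $r\in\R^d\setminus\{0\}$ and $x=rt+o(t)$,
\begin{equation}\label{LD}
v(x,t)=e^{-\Phi(r)t(1+o(1))}\qquad\text{as }t\to\infty .
\end{equation}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item[1)] It is finite and convex, $\Phi(0)=0$, $\Phi(r)>0$ for $r\ne0$, and $\Phi(r)\to\infty$ as $|r|\to\infty$. As $r\to0$, \ $\Phi(r)=\frac12\sigma^{-1}r\cdot r+O(|r|^4)$.
\item[2)] If $p=1$, then $\Phi(r)=b|r|(1+o(1))$ as $|r|\to\infty$.
\item[3)] If $p>1$ and $({\bf A}_p)$ holds, then $\Phi(r)=\kappa_p|r|(\ln|r|)^{\frac{p-1}p}(1+o(1))$ as $|r|\to\infty$.
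\item[4)] If $a$ vanishes for $|x|>\mu$, then $\Phi(r)\ge\mu^{-1}|r|\ln|r|$ for all large $|r|$.
\item[5)] For $r\ne0$ the equation $\ln\xi=I(\xi r)-\xi r\cdot\nabla I(\xi r)$ has exactly one positive solution $\xi_r$. It lies in $(0,1)$, and
\begin{equation}\label{old}
\Phi(r)=1-\frac1{\xi_r}\big(1+\ln\xi_r-I(\xi_rr)\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Formula \eqref{old} is the definition of $\Phi$ in \cite{GKPZ}. For $p=1$, only the upper bound in \eqref{LD} is proved there under $({\bf A}_1)$. The lower bound is proved under the steepness condition
\[
({\bf A}_1^s)\qquad\int|y|\,e^{b\theta\cdot y}a(y)\,dy=\infty\quad\text{for all unit vectors }\theta .
\]
This condition implies $({\bf A}_1)$. Indeed, suppose $\Lambda(b_1\theta)<\infty$ with $b_1>b$. Then $\Lambda$ is finite on the convex hull of $b_1\theta$ and the ball $\{|\gamma|<b\}$. That hull is a neighbourhood of $b\theta$, so the integral above converges. Hence Theorem \ref{main} contains Theorems 3.4 and 3.8 of \cite{GKPZ}. It also covers kernels such as $c(1+|x|)^{-d-2}e^{-|x|}$, for which $({\bf A}_1^s)$ fails.
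\end{remark}

The next two theorems contain Theorems 3.1 and 3.2 of \cite{GKPZ}. They assume only \eqref{a} and \eqref{lt}.

\begin{theorem}[Standard and moderate deviations]\label{moderate}
If $t\to\infty$ and $x=o(t)$, then
\begin{equation}\label{MD}
v(x,t)=(2\pi t)^{-d/2}(\det\sigma)^{-1/2}\,e^{-t\Phi(x/t)}(1+o(1)).
\end{equation}
In particular, for $|x|=O(t^{1/2})$ one may replace $t\Phi(x/t)$ by $\sigma^{-1}x\cdot x/(2t)$. For $|x|=st^{(1+\delta)/2}(1+o(1))$ with $s>0$ and $0<\delta<1$, one has $\ln v(x,t)=-\frac{\sigma^{-1}x\cdot x}{2t}(1+o(1))$.
\end{theorem}

\begin{theorem}[Extra-large deviations]\label{extra}
If $t\to\infty$ and $|x|/t\to\infty$, then
\[
v(x,t)\le\exp\Big(-\kappa_p|x|\Big(\ln\frac{|x|}t\Big)^{\frac{p-1}p}(1+o(1))\Big).
\]
If $a$ vanishes for $|x|>\mu$, then $v(x,t)\le\exp\big(-\frac{|x|}\mu\ln\frac{|x|}t\,(1+o(1))\big)$.
\end{theorem}

\subsection{Properties of $\Phi(r)$}

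Here we prove statements 1)--5) of Theorem \ref{main}. Condition $({\bf A}_1)$ is used only in 2). The function $\Lambda$ is finite and smooth for $|\gamma|<b$, and everywhere if $p>1$. Since $a$ is even,
\begin{equation}\label{cosh}
\Lambda(\gamma)=\int\cosh(\gamma\cdot y)\,a(y)\,dy\ge1+\tfrac12\sigma\gamma\cdot\gamma ,
\end{equation}
and the difference of the two sides is $O(|\gamma|^4)$ as $\gamma\to0$.

\smallskip
1) As a supremum of affine functions, $\Phi$ is convex. By \eqref{cosh}, $0\le\Phi(r)\le\frac12\sigma^{-1}r\cdot r$. The choice $\gamma=\sigma^{-1}r$ gives the matching lower bound, up to $O(|r|^4)$. Positivity and growth follow, because convexity gives $\Phi(sr)\ge s\Phi(r)$ for $s\ge1$.

\smallskip
2) Only $|\gamma|\le b$ contribute to \eqref{Phi}, so $\Phi(r)\le b|r|$. The choice $\gamma=sr/|r|$ gives $\Phi(r)\ge s|r|-O(1)$ for each $s<b$.

\smallskip
3) Fix $\eps\in(0,1)$, let $|r|$ be large, and put $s=\kappa_p(\ln|r|)^{1/q}$, so that $Bs^q=\ln|r|$. For $\gamma=(1-\eps)sr/|r|$, condition $({\bf A}_p)$ gives $\Lambda(\gamma)\le|r|$. Hence $\Phi(r)\ge(1-\eps)s|r|-|r|$. For $|\gamma|\ge(1+\eps)s$ it gives $L(\gamma)-\ln|\gamma|\ge\ln|r|$, that is, $\Lambda(\gamma)\ge|\gamma||r|$. Such $\gamma$ contribute at most $1$ to \eqref{Phi}, so $\Phi(r)\le(1+\eps)s|r|$.

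\smallskip
4) Integrating over a cube of side $2\mu$ with an edge parallel to $\gamma$, we find $\Lambda(\gamma)\le Ce^{\mu|\gamma|}/|\gamma|$. Take $\gamma=\mu^{-1}(1+\ln|r|)\,r/|r|$. Then $\Lambda(\gamma)=o(|r|)$, so $\Phi(r)\ge\mu^{-1}|r|(1+\ln|r|)-o(|r|)$.

\smallskip
5) By Fatou's lemma and H\"older's inequality, $\Lambda$ and $L$ are lower semicontinuous, and strictly convex on the set where they are finite. With \eqref{cosh}, this shows that the supremum in \eqref{Phi} is attained at a unique point $\gamma_r$. Since $\Phi(r)>0$, we have $\gamma_r\ne0$ and $\Lambda(\gamma_r)>1$.

We use a standard fact about the Legendre transform $I$ of such a function $L$ \cite[Theorems 23.5 and 25.1]{Rock}: $I$ is differentiable at $y$ with $\nabla I(y)=\gamma$ if and only if $\gamma$ maximizes $\beta\mapsto\beta\cdot y-L(\beta)$. In that case $I(y)-y\cdot\nabla I(y)=-L(\gamma)$. Thus $\xi$ solves the equation in 5) exactly when $\xi=1/\Lambda(\gamma)$ for some $\gamma$ that maximizes the first of the two concave functions
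\[
\beta\mapsto\beta\cdot r-\Lambda(\gamma)L(\beta),\qquad\qquad \beta\mapsto\beta\cdot r-\Lambda(\beta).
\]
The function $\Lambda=e^L$ is continuous on segments in its domain. By the chain rule, the two functions therefore have the same one-sided directional derivatives at $\gamma$. So $\gamma$ maximizes the first if and only if it maximizes the second, that is, if and only if $\gamma=\gamma_r$. Hence $\xi_r=1/\Lambda(\gamma_r)\in(0,1)$ is the only solution. Finally, $I(\xi_rr)=\xi_r\,r\cdot\gamma_r+\ln\xi_r$, so the right-hand side of \eqref{old} equals $1-\Lambda(\gamma_r)+r\cdot\gamma_r=\Phi(r)$. \qed

\subsection{The region of large deviations. Proof of Theorem \ref{main}}\label{s-large}

It remains to show that $t^{-1}\ln v(x,t)\to-\Phi(r)$. Put $a_\gamma(y)=e^{\gamma\cdot y}a(y)$ and $M(\gamma)=\sup_ya_\gamma(y)$. Both bounds rest on the identity
\begin{equation}\label{tilt}
e^{\gamma\cdot x}a^{*k}(x)=a_\gamma^{*k}(x).
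\end{equation}

\paragraph{The upper bound.}
Since $a_\gamma$ has integral $\Lambda(\gamma)\ge1$, we have $a_\gamma^{*k}\le M(\gamma)\Lambda(\gamma)^{k-1}\le M(\gamma)\Lambda(\gamma)^k$. Summing \eqref{v} gives, for all $x$ and $t$,
\begin{equation}\label{upper}
v(x,t)\le M(\gamma)\,e^{-\gamma\cdot x+t(\Lambda(\gamma)-1)} .
\end{equation}
Now $M(\gamma)$ is finite whenever $\Lambda(\gamma)$ is. For $p>1$ this is clear from \eqref{lt}. For $p=1$, condition $({\bf A}_1)$ forces $|\gamma|\le b$, and then $M(\gamma)\le C_1$. Let $t\to\infty$ in \eqref{upper} and then optimize over $\gamma$. This yields $\limsup t^{-1}\ln v(x,t)\le-\Phi(r)$.

\paragraph{The lower bound.}
The following lemma bounds the cost of the reserved jumps.

\begin{lemma}\label{chain}
There are $c,\rho>0$ such that $a^{*2n}(z)\ge c^n$ for all $n\ge1$ and $|z|\le\rho n$.
\end{lemma}

\begin{proof}
The function $g=a*a$ is continuous, because $a\in L^2$, and $g(0)=\int a^2>0$. So $g\ge c_0>0$ on some ball $\{|y|\le2\rho\}$. In the integral
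\[
g^{*n}(z)=\int g(z_1)\,g(z_2-z_1)\cdots g(z-z_{n-1})\,dz_1\cdots dz_{n-1}
\]
restrict each $z_j$ to the ball of radius $\rho/2$ about $jz/n$. Every factor is then at least $c_0$. Thus $g^{*n}(z)\ge c_0^n\omega^{n-1}$, where $\omega$ is the volume of such a ball. Take $c=c_0\min(1,\omega)$.
\end{proof}

Fix $\lambda>\Phi(r)$. We first choose the tilt. Put
\[
\Lambda_R(\gamma)=\int_{|y|\le R}e^{\gamma\cdot y}a(y)\,dy,\qquad f_R(\gamma)=\gamma\cdot r-\Lambda_R(\gamma)+1 .
\]
For large $R$ the function $f_R$ is smooth and, as in \eqref{cosh}, tends to $-\infty$ as $|\gamma|\to\infty$. The compact sets $\{f_R\ge\lambda\}$ decrease with $R$. They have no common point, since $f_R(\gamma)\downarrow\gamma\cdot r-\Lambda(\gamma)+1<\lambda$ for each $\gamma$. So one of them is empty. Fix this $R$, let $\gamma$ be a maximum point of $f_R$, and put $\ell=\Lambda_R(\gamma)$. Then
\begin{equation}\label{choice}
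\nabla\Lambda_R(\gamma)=r,\qquad \gamma\cdot r-\ell+1<\lambda .
\end{equation}
Hence $w(y)=\ell^{-1}a_\gamma(y)\mathbf 1_{\{|y|\le R\}}$ is a probability density with mean $r/\ell$. By \eqref{tilt}, $a^{*m}(y)\ge\ell^me^{-\gamma\cdot y}w^{*m}(y)$ for all $m\ge1$.

Let $\eps>0$, $m=\lfloor\ell t\rfloor$ and $n=\lceil\eps t\rceil$. The mean of $w^{*m}$ is $mr/\ell=x+o(t)$. By the weak law of large numbers, for large $t$ at least half of the mass of $w^{*m}$ lies in the ball $\{|y-x|\le\rho n\}$. Lemma \ref{chain} now gives
\[
a^{*(m+2n)}(x)\ge\int_{|y-x|\le\rho n}a^{*2n}(x-y)\,a^{*m}(y)\,dy
\ge\tfrac12\,c^n\,\ell^m\,e^{-\gamma\cdot x-\rho|\gamma|n}.
\]
Keep only the term $k=m+2n$ in \eqref{v}. Since $k/t\to\ell+2\eps$, Stirling's formula yields
\[
\liminf_{t\to\infty}\frac{\ln v(x,t)}t\ge
-1+(\ell+2\eps)\big(1-\ln(\ell+2\eps)\big)+\ell\ln\ell-\gamma\cdot r+\eps(\ln c-\rho|\gamma|).
\]
As $\eps\to0$ the right-hand side tends to $-1+\ell-\gamma\cdot r$, which exceeds $-\lambda$ by \eqref{choice}. Letting $\lambda\downarrow\Phi(r)$ completes the proof of Theorem \ref{main}. \qed

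\begin{remark}
The lower bound did not use $({\bf A}_1)$, but the upper bound can fail without it. Let $d=1$. Put $a(x)=ce^{-|x|}$ if $|x-j|\le e^{-j^2}$ for some integer $j\ne0$, and $a(x)=0$ otherwise. Then $\Lambda$ is finite everywhere, so $\Phi(r)/r\to\infty$ as $r\to\infty$. However, at $x=\lceil rt\rceil$ the first term of \eqref{v} already gives $\liminf t^{-1}\ln v(x,t)\ge-1-r$.
\end{remark}

\subsection{The regions of standard and moderate deviations. Proof of Theorem \ref{moderate}}

To obtain the prefactor in \eqref{MD} we use the classical saddle point computation \cite{Dan,Jen}. Since $\nabla\Lambda(0)=0$ and $\nabla^2\Lambda(0)=\sigma$, for large $t$ there is $\gamma=\gamma(t)\to0$ with $\nabla\Lambda(\gamma)=x/t$. By concavity, $t\Phi(x/t)=\gamma\cdot x-t\Lambda(\gamma)+t$.

Let $\varphi(\eta)=\int e^{i\eta\cdot y}a_\gamma(y)\,dy$. The functions $a_\gamma$ are bounded in $L^\infty$ and converge to $a$ in $L^1$. So $\varphi$ is bounded in $L^2$ and converges uniformly to the Fourier transform $\hat a$. We apply \eqref{tilt} in \eqref{v}, and Fourier inversion to the terms with $k\ge2$:
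\[
e^{t\Phi(x/t)}v(x,t)=O(te^{-t})+\frac1{(2\pi)^d}\int e^{-i\eta\cdot x-t\Lambda(\gamma)}\big(e^{t\varphi(\eta)}-1-t\varphi(\eta)\big)\,d\eta .
\]
By Taylor's formula, uniformly for large $t$,
\[
\varphi(\eta)-\Lambda(\gamma)-i\eta\cdot x/t=-\tfrac12\nabla^2\Lambda(\gamma)\eta\cdot\eta+O(|\eta|^3).
\]
Choose $\eta_0,c_1>0$ so that the real part of this expression is at most $-c_1|\eta|^2$ for $|\eta|\le\eta_0$.

Since $a$ is a density, $\sup_{|\eta|\ge\eta_0}|\hat a|<1$. Hence $|\varphi|\le1-c_2$ on $\{|\eta|\ge\eta_0\}$ for some $c_2>0$ and all large $t$. As $|e^z-1-z|\le|z|^2e^{|z|}$ and $\Lambda\ge1$, this set contributes $O(t^2e^{-c_2t})$. On $\{|\eta|<\eta_0\}$ the terms $1+t\varphi$ contribute $O(te^{-t})$. In the remaining integral put $\eta=\zeta/\sqrt t$. Dominated convergence gives
\[
t^{d/2}e^{t\Phi(x/t)}v(x,t)\to\frac1{(2\pi)^d}\int e^{-\sigma\zeta\cdot\zeta/2}\,d\zeta=(2\pi)^{-d/2}(\det\sigma)^{-1/2}.
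\]
This is \eqref{MD}. The two special cases follow from $t\Phi(x/t)=\frac{\sigma^{-1}x\cdot x}{2t}+O(|x|^4t^{-3})$. \qed

\subsection{The region of extra-large deviations. Proof of Theorem \ref{extra}}

Put $u=|x|/t$ and apply \eqref{upper} with $\gamma=sx/|x|$. If $p=1$, fix $s<b$. Then $M(\gamma)$ and $\Lambda(\gamma)$ are bounded, so $\ln v\le-s|x|+O(t)$, and we let $s\uparrow b$.

If $p>1$, Young's inequality $(s+1)|y|-b|y|^p\le B(s+1)^q$ gives $a_\gamma(y)\le C_1e^{B(s+1)^q}e^{-|y|}$. Take $s=(1-\eps)\kappa_p(\ln u)^{1/q}$ with any fixed $\eps\in(0,1)$. If $a$ vanishes for $|x|>\mu$, take $s=\mu^{-1}\ln u$ instead. In both cases $M(\gamma)$ and $\Lambda(\gamma)$ are $O(u)$. So \eqref{upper} gives $\ln v\le-s|x|+O(|x|)$, and the claims follow since $s\to\infty$. \qed

\section{Gaussian convolution kernel}

Let $a(x)=(4\pi)^{-d/2}e^{-|x|^2/4}$. Then $p=2$, $b=\frac14$, $\kappa_2=1$ and $\Lambda(\gamma)=e^{|\gamma|^2}$, so $({\bf A}_2)$ holds. Maximizing in \eqref{Phi} gives $\Phi(r)=1+2\zeta\ln\zeta-\zeta$, where $\zeta=\Lambda(\gamma_r)$ solves $\zeta^2\ln\zeta=|r|^2/4$. Moreover $\Phi(r)<|r|^2/4$ for $r\ne0$, because \eqref{cosh} is strict at $\gamma_r\ne0$. Theorems \ref{main} and \ref{moderate} therefore give parts 2) and 3) of \cite[Theorem 2.1]{GKPZ}. Parts 1) and 4) are contained in the next statement.

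\begin{corollary}
Let $t\to\infty$. If $|x|=O(t^{1/2})$, then $v(x,t)=(4\pi t)^{-d/2}e^{-|x|^2/4t}(1+O(t^{-1/2}))$. If $|x|/t\to\infty$, then $\ln v(x,t)=-|x|\sqrt{\ln(|x|/t)}\,(1+o(1))$.
\end{corollary}

\begin{proof}
Let $h(s)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$, so that $a^{*k}(x)=h(k)$. Then $v(x,t)=\mathbb E[h(N);N\ge1]$, where $N$ is a Poisson variable with mean $t$. We have $|h'(s)|\le Cs^{-d/2-1}$ uniformly in $x$, and $h(s)\le1$ for $s\ge1$. Also $\mathbb E|N-t|\le\sqrt t$ and $\mathbb P(N<t/2)\le2^{t/2}\,\mathbb E2^{-N}=(2/e)^{t/2}$. Hence $v=h(t)+O(t^{-(d+1)/2})$, which proves the first claim.

In the second claim the upper bound is Theorem \ref{extra}. For the lower bound put $l=\ln(|x|/t)$ and keep the term $k=\lceil|x|/(2\sqrt l\,)\rceil$ of \eqref{v}. Since $k!\le k^k$ and $k\le|x|$,
\[
\ln v(x,t)\ge-t-kl-\frac{|x|^2}{4k}-\frac d2\ln(4\pi k)=-|x|\sqrt l\,(1+o(1)).\qedhere
\]
\end{proof}

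\begin{thebibliography}{99}

\bibitem{Aron} D.~G. Aronson, Bounds for the fundamental solution of a parabolic equation, \emph{Bull. Amer. Math. Soc.} 73 (1967), 890--896.

\bibitem{BK} M. Baraniewicz, K. Kaleta, Exponential densities and compound Poisson measures, arXiv:2206.02258.

\bibitem{BC} C. Br\"andle, E. Chasseigne, Large deviations estimates for some non-local equations. I. Fast decaying kernels and explicit bounds, arXiv:0811.4486. See also arXiv:0909.1467.

\bibitem{Dan} H.~E. Daniels, Saddlepoint approximations in statistics, \emph{Ann. Math. Statist.} 25 (1954), 631--650.

\bibitem{Davies} E.~B. Davies, Large deviations for heat kernels on graphs, \emph{J. London Math. Soc.} (2) 47 (1993), 65--72.

\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{EJMT} P. Embrechts, J.~L. Jensen, M. Maejima, J.~L. Teugels, Approximations for compound Poisson and P\'olya processes, \emph{Adv. Appl. Probab.} 17 (1985), 623--637.

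\bibitem{FS} E.~B. Fabes, D.~W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986), 327--338.

\bibitem{GKPZ} A. Grigor'yan, Yu. Kondratiev, A. Piatnitski, E. Zhizhina, Pointwise estimates for heat kernels of convolution type operators, arXiv:1707.06709. Theorem numbers refer to the arXiv version.

\bibitem{Jen} J.~L. Jensen, \emph{Saddlepoint Approximations}, Oxford University Press, 1995.

\bibitem{KS} V. Knopova, R.~L. Schilling, Transition density estimates for a class of L\'evy and L\'evy-type processes, arXiv:0912.1482.

\bibitem{PPZ} A. Piatnitski, S. Pirogov, E. Zhizhina, Large deviations for Markov jump processes in periodic and locally periodic environments, arXiv:2006.11128.

\bibitem{Rock} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
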